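\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\tV}{\widetilde{V}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Vis}{Vis}
\DeclareMathOperator{\Kap}{Cap}

\title{\bfseries A Short Proof of the Central Limit Theorem\\ for Weighted Random Inscribed Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
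\maketitle

\begin{abstract}\noindent
Besau, Rosen and Th\"ale showed that the weighted volume of the convex hull of $n$ independent random points on the boundary of a smooth convex body is asymptotically normal. We give a short, self-contained proof based on one estimate: the empty caps containing a given boundary point are small. The lower bound for the variance, which is the longest part of the known argument, is obtained by correlating the volume with a count of empty caps. This requires neither approximating paraboloids nor special simplices. The proof also removes the logarithmic factor from their Berry--Esseen bound and gives the rate $n^{-1/2}$.

\smallskip\noindent
\textbf{Keywords.} Berry--Esseen bound, central limit theorem, empty cap, inscribed polytope, projective geometry, Stein's method, variance lower bound.

\smallskip\noindent
\textbf{MSC 2020.} Primary 52A22, 60D05; Secondary 52A55, 60F05.
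\end{abstract}

\section{Introduction and main results}

\subsection{Background}

The asymptotic study of random convex hulls began with R\'enyi and Sulanke \cite{RS63}. For points on the boundary of a smooth convex body, the expected volume of the convex hull was determined asymptotically in \cite{Rei02,SW}, and the order of its variance in \cite{Rei03,RVW}. Th\"ale \cite{Tha} proved a central limit theorem, and Turchi and Wespi \cite{TW} treated all intrinsic volumes. Besau, Rosen and Th\"ale \cite{BRT} allowed weights in both the volume and the distribution of the points, and thereby reached non-Euclidean geometries. The purpose of this paper is to give a simpler proof of their theorem.

The proof in \cite{BRT} has two parts. The first is a lower bound for the variance, by a method of Reitzner \cite{Rei05} that was adapted to boundary points in \cite{RVW}. One approximates the body by paraboloids, constructs a flat simplex in each of many caps, estimates the variance caused by moving its apex, and shows that these contributions are conditionally independent. The second part combines the fact that the polytope is very likely to contain a surface body with an abstract normal approximation bound involving recombinations of three samples. The closest later work we know is that of Reitzner and Sonnleitner \cite{RSo}, who obtain the rate $n^{-1/2}$ for the face numbers in the same model. They refine the simplex construction and apply the theory of stabilizing functionals from \cite{LSY}.

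Our proof uses no paraboloids, simplices, surface bodies or stabilization theorems. It quotes three textbook results: Blaschke's rolling theorem, the Efron--Stein inequality and the basic properties of the solution of Stein's equation.

We first state the geometric applications. Throughout, $d\geq2$ and $K\subset\RR^d$ is a convex body of class $C^2_+$, meaning that $\bd K$ is twice continuously differentiable and has positive Gauss--Kronecker curvature. Square brackets denote convex hulls. Given a probability measure $\sigma$ on $\bd K$, we take independent points $X_1,X_2,\ldots$ with law $\sigma$ and put $K_\sigma(n)=[X_1,\ldots,X_n]$. For a random variable $F$ with positive and finite variance we write
\[
\dK(F)=\sup_{t\in\RR}\Big|\PP\Big(\frac{F-\EE F}{\sqrt{\Var F}}\leq t\Big)-\PP(Z\leq t)\Big|,
\]
where $Z$ is standard Gaussian. Constants never depend on $n$.

\subsection{Projective Riemannian and Finsler geometries}

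Let $\Omega\supset K$ be an open convex set with a Riemannian or Finsler metric whose geodesics are the line segments. Examples are the Klein model of hyperbolic space, the gnomonic model of a hemisphere and the Hilbert geometry of a bounded strictly convex domain. In the Finsler case we fix definitions of volume in dimensions $d$ and $d-1$, such as those of Busemann or Holmes--Thompson, see \cite[Section 1.3]{BRT}.

\begin{theorem}\label{thm:projective}
Let $\Phi$ be the volume measure of this geometry and $\sigma$ its normalized surface measure on $\bd K$. Then $\dK(\Phi(K_\sigma(n)))\leq Cn^{-1/2}$ for all large $n$.
\end{theorem}

\subsection{Dual volumes and random polyhedral sets}

For a convex body $A$ with the origin in its interior and radial function $\rho_A$, the dual volume of order $j\in\RR$ is $\tV_j(A)=\kappa_d\int_{S^{d-1}}\rho_A(u)^j\,\dint u$. Here $\kappa_d$ is the volume of the unit ball and the spherical measure is normalized. We write $W$ for the mean width, and $H^-(x)$ for the supporting half-space of $K$ at $x\in\bd K$.

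\begin{theorem}\label{thm:dual}
Let $\sigma$ have a positive continuous density. Then $\dK(F_n)\leq Cn^{-1/2}$ for all large $n$ in each of the following cases.
\begin{itemize}
\item[(a)] $F_n=\tV_j([K_\sigma(n)\cup T])$, where $j\neq0$ and $T$ is a convex body in the interior of $K$ that has the origin in its interior.
\item[(b)] $F_n=W(L\cap H^-(X_1)\cap\dots\cap H^-(X_n))$, where $L$ is a convex body containing $K$ in its interior.
\end{itemize}
\end{theorem}

\subsection{Weighted random inscribed polytopes}\label{sec:weighted}

We come to the main result. Let $\sigma$ have a positive continuous density $\varsigma$ with respect to the $(d-1)$-dimensional Hausdorff measure on $\bd K$. Let $\Phi$ be a finite measure on $K$ whose Lebesgue density $\phi$ is positive on $K$ and continuous on a relative neighbourhood of $\bd K$.

\begin{theorem}\label{thm:CLT}
There are constants $C$ and $n_0$, depending only on $K$, $\sigma$ and $\Phi$, such that for all $n\geq n_0$ the variance of $\Phi(K_\sigma(n))$ is positive and
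\[
\dK\big(\Phi(K_\sigma(n))\big)\leq Cn^{-1/2}.
\]
In particular,
\[
\frac{\Phi(K_\sigma(n))-\EE\Phi(K_\sigma(n))}{\sqrt{\Var\Phi(K_\sigma(n))}}\overset{d}{\longrightarrow}Z\qquad\text{as }n\to\infty.
\]
\end{theorem}

The convergence is the main theorem of \cite{BRT}, where it is proved with the rate $n^{-1/2}(\log n)^{2\frac{d+1}{d-1}+1}$. The central limit theorems contained in Theorems \ref{thm:projective} and \ref{thm:dual} are also due to \cite{BRT}.

The new step is our proof of the variance bound, and its idea is as follows. Let $r=n^{-1/(d-1)}$ be the typical spacing of the sample. A cap of radius $\lambda r$ has volume of order $\lambda^{d+1}r^{d+1}$, but holds only about $\lambda^{d-1}$ sample points. If these points are resampled elsewhere, the polytope loses the cap, and each of them wins back a volume of order at most $r^{d+1}$. For a large constant $\lambda$ the loss prevails. The volume is therefore correlated with the number of empty caps, and the Cauchy--Schwarz inequality turns this into a lower bound for its variance.

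\begin{remark}
The proof of Theorem \ref{thm:CLT} uses smoothness only through the rolling balls in \eqref{eq:rolling}. It uses continuity only to bound $\varsigma$, and $\phi$ near $\bd K$, between positive constants. The theorem thus holds under these weaker assumptions.
\end{remark}

\section{Preliminaries}

We work in the setting of Section \ref{sec:weighted}, assume $n\geq6$, and keep the notation
\[
r=n^{-\frac1{d-1}}.
\]
The letters $c,C$ denote positive constants that depend only on $K,\sigma,\Phi$ and may change from line to line. We write $B(x,t)$ for a closed Euclidean ball and regard $\sigma$ as a measure on $\RR^d$.

\subsection{Geometric tools}

Since $\bd K$ is a compact $C^1$-hypersurface and $\varsigma$ lies between positive constants,
\begin{equation}\label{eq:sigma}
ct^{d-1}\leq\sigma(B(w,t))\leq Ct^{d-1}\qquad(w\in\bd K,\ 0\leq t\leq\diam K).
\end{equation}
The upper bound holds for all $t\geq 0$.

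A \emph{cap} is a non-empty intersection of $K$ with a closed half-space. With $u_w$ the outer unit normal at $w$, the caps are the sets
\[
\Kap(w,t)=\{z\in K:\langle w-z,u_w\rangle\leq t^2\}\qquad(w\in\bd K,\ t\geq0).
\]
Note that the height is $t^2$. Blaschke's rolling theorem \cite[Section 3.2]{Sch} provides radii $0<r_-\leq r_+$ such that
\begin{equation}\label{eq:rolling}
B(w-r_-u_w,r_-)\subset K\subset B(w-r_+u_w,r_+)\qquad(w\in\bd K).
\end{equation}
Expanding squares, we see that $\|z-w\|^2$ is at least $2r_-\langle w-z,u_w\rangle$ for $z\in\bd K$, and at most $2r_+\langle w-z,u_w\rangle$ for $z\in K$. With $a=\sqrt{2r_-}$ and $b=\sqrt{2r_+}$ this gives
\begin{equation}\label{eq:cap-ball}
B(w,at)\cap\bd K\subset\Kap(w,t)\subset B(w,bt).
\end{equation}
By \eqref{eq:rolling}, $\Kap(w,t)$ lies between the caps of height $t^2$ of two fixed balls. For small $t$ these have volume of order $t^{d+1}$, and $\phi$ lies between positive constants on $K\cap B(w,bt)$. Hence there is $t_0>0$, which we take so that $bt_0\leq\diam K$, with
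\begin{equation}\label{eq:cap-vol}
ct^{d+1}\leq\Phi(\Kap(w,t))\leq Ct^{d+1}\qquad(w\in\bd K,\ 0\leq t\leq t_0).
\end{equation}
Again the upper bound holds for all $t\geq 0$, because $\Phi$ is finite.

A \emph{configuration} is a finite non-empty set $\eta\subset\bd K$, and a cap is \emph{empty} if it misses $\eta$. For $x\in\bd K$, let $\Vis(x,\eta)$ be the union of all empty caps containing $x$, and put
\begin{align*}
R(x,\eta)&=\sup\{t:\text{some empty cap }\Kap(w,t)\text{ contains }x\},\\
D_x(\eta)&=\Phi([\eta\cup\{x\}])-\Phi([\eta]),
\end{align*}
with $\sup\emptyset=0$. Both $\Vis(x,\eta)$ and $R(x,\eta)$ can only decrease when $\eta$ grows. The set $\Vis(x,\eta)$ is the visibility region familiar from \cite{Vu,Tha,BRT}, with $[\eta]$ itself as the obstacle.

\begin{lemma}\label{lem:vis}
Let $\eta,\eta'$ be configurations and $x,y\in\bd K$.
\begin{itemize}
\item[(a)] $[\eta']\setminus[\eta]\subset\bigcup_{p\in\eta'\setminus\eta}\Vis(p,\eta)$.
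\item[(b)] $K\setminus[\eta]\subset\bigcup_{p\in\eta}\Vis(p,\eta\setminus\{p\})$, if $\eta$ has at least two points.
\item[(c)] $\Vis(x,\eta)\subset B(x,2bR(x,\eta))$ and $0\leq D_x(\eta)\leq\Phi(\Vis(x,\eta))\leq CR(x,\eta)^{d+1}$.
\item[(d)] If $\|x-y\|>2b\,(R(x,\eta)+R(y,\eta))$, then $D_x(\eta\cup\{y\})=D_x(\eta)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By separation, a point $z\in[\eta']\setminus[\eta]$ lies in a cap that misses $\eta$. Since $z\in[\eta']$, this cap contains a point of $\eta'$.

(b) For $z\in K\setminus[\eta]$, the vectors $u$ with $\langle z,u\rangle>\max_{p\in\eta}\langle p,u\rangle$ form a non-empty open set. Choose one for which the maximum is attained at a single point $p$. The cap $K\cap\{\langle\,\cdot\,,u\rangle\geq\langle p,u\rangle\}$ contains $z$ and $p$, and no other point of $\eta$.

(c) Write $R=R(x,\eta)$. By \eqref{eq:cap-ball}, an empty cap $Q$ containing $x$ lies in $B(x,2bR)$. As $d\geq2$, the extreme points of $Q$ belong to $\bd K$. By \eqref{eq:cap-ball} they lie in the convex set $\Kap(x,2bR/a)$, and hence so does $Q$. Now \eqref{eq:cap-vol} bounds $\Phi(\Vis(x,\eta))$. The bound for $D_x(\eta)$ follows from (a).

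(d) By (a) and the monotonicity of $\Vis$, the function
\[
\big(\id_{[\eta\cup\{x,y\}]}-\id_{[\eta\cup\{y\}]}\big)-\big(\id_{[\eta\cup\{x\}]}-\id_{[\eta]}\big)
\]
vanishes outside $\Vis(x,\eta)$. Being symmetric in $x$ and $y$, it also vanishes outside $\Vis(y,\eta)$. These two sets are disjoint by (c). So the function is zero, and we integrate it against $\Phi$.
\end{proof}

The next lemma is the estimate on which both halves of the proof rest. It is a standard net argument, and a tail bound of this kind for a closely related radius appears in \cite[Section 4]{RSo}.

\begin{lemma}\label{lem:radius}
There are constants $\alpha,C>0$ such that, for every $x\in\bd K$ and every sample $\eta$ of $m\geq n/2$ independent points with law $\sigma$,
\[
\EE\, e^{\alpha R(x,\eta)/r}\leq C.
\]
\end{lemma}

\begin{proof}
For an integer $k\geq1$, let $E_k$ be the event that $x$ lies in an empty cap $\Kap(w,t)$ with $kr\leq t\leq(k+1)r$. Put $\varepsilon=akr/2$. On $E_k$, the inclusions \eqref{eq:cap-ball} show that $w\in B(x,2bkr)$ and that $B(w,2\varepsilon)$ misses $\eta$. In particular, $E_k$ is impossible unless $\varepsilon\leq\diam K$.

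In that case fix a maximal $\varepsilon$-separated subset of $B(x,2bkr)\cap\bd K$. The balls of radius $\varepsilon/3$ around its points are disjoint, so by \eqref{eq:sigma} it has at most $C$ points. On $E_k$, one of these points $y$ is within distance $\varepsilon$ of $w$, and then $B(y,\varepsilon)$ misses $\eta$. Thus
\[
\PP(E_k)\leq C\exp(-cm\varepsilon^{d-1})\leq Ce^{-ck}.
\]
It follows that $\PP(R(x,\eta)>kr)\leq\sum_{l\geq k}\PP(E_l)\leq Ce^{-ck}$, which proves the claim for small $\alpha$.
\end{proof}

\subsection{A normal approximation bound}

Let $X=(X_1,\ldots,X_n)$ have independent coordinates and let $X'$ be an independent copy. For a bounded measurable function $f$, put $F=f(X)$ and
\begin{align*}
\Delta_i&=f(X)-f(X_1,\ldots,X_{i-1},X_i',X_{i+1},\ldots,X_n),\\
\Delta_i'&=f(X_1',\ldots,X_{i-1}',X_i,\ldots,X_n)-f(X_1',\ldots,X_i',X_{i+1},\ldots,X_n),
\end{align*}
and set
\[
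S=\sum_{i=1}^n\Delta_i\Delta_i',\qquad S_*=\sum_{i=1}^n\Delta_i|\Delta_i'|.
\]
The following lemma is a version, for one fixed order of the coordinates, of a bound of Shao and Zhang \cite{SZ25}, which builds on \cite{Cha08,LP}. We claim no novelty for it, but include the proof. It combines Chatterjee's covariance identity \cite{Cha08} (see also \cite{CR}) with the monotonicity argument of \cite{SZ19}.

\begin{lemma}\label{lem:stein}
If $\Var F>0$, then
\[
\dK(F)\leq\frac{\frac12\sqrt{\Var S}+2\sqrt{\Var S_*}}{\Var F}.
\]
\end{lemma}

\begin{proof}
We may assume $\EE F=0$ and $\Var F=1$. Exchanging $X_i$ and $X_i'$ shows that
\begin{equation}\label{eq:swap}
(F,\Delta_i,\Delta_i')\overset{d}{=}(F-\Delta_i,-\Delta_i,-\Delta_i').
\end{equation}
In particular $\EE S_*=0$. Since $\sum_i\Delta_i'=F-f(X')$, for every continuous $g$ we get
\begin{equation}\label{eq:cov}
\EE[Fg(F)]=\sum_i\EE[g(F)\Delta_i']=\frac12\sum_i\EE\big[(g(F)-g(F-\Delta_i))\Delta_i'\big].
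\end{equation}
The choice $g(s)=s$ gives $\EE S=2$.

Fix $t\in\RR$. By \cite[Lemmas 2.2 and 2.3]{CGS}, Stein's equation
\[
g'(s)=sg(s)+\id\{s\leq t\}-\PP(Z\leq t)
\]
has a Lipschitz solution such that $|g'|\leq1$, $|sg(s)|\leq1$ and $sg(s)$ is increasing in $s$. (At $s=t$ the equation defines $g'$.) The function $h(s)=sg(s)-\id\{s\leq t\}$ is a sum of two non-decreasing functions. It satisfies $|h|\leq2$ and $|g'(s)-g'(s')|\leq|h(s)-h(s')|$. Therefore
\[
|g(F)-g(F-\Delta_i)-g'(F)\Delta_i|\leq\Delta_i\big(h(F)-h(F-\Delta_i)\big).
\]
Inserting this into \eqref{eq:cov} and using \eqref{eq:swap} once more, we obtain
\begin{align*}
|\PP(F\leq t)-\PP(Z\leq t)|&=|\EE[g'(F)-Fg(F)]|\\
&\leq\EE|1-S/2|+\frac12\sum_i\EE\big[\Delta_i|\Delta_i'|\,(h(F)-h(F-\Delta_i))\big]\\
&=\tfrac12\EE|S-\EE S|+\EE[S_*h(F)].
\end{align*}
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

We shall bound the two variances by the Efron--Stein inequality \cite[Theorem 3.1]{BLM}. It states that if $G$ is a bounded measurable function of independent random elements $\xi_1,\ldots,\xi_n$, and $G^{(j)}$ is any bounded measurable function of $(\xi_l)_{l\neq j}$, then
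\begin{equation}\label{eq:ES}
\Var G\leq\sum_{j=1}^n\EE\big(G-G^{(j)}\big)^2.
\end{equation}

\section{Proof of Theorem \ref{thm:CLT}}

In this section we abbreviate $K_n=K_\sigma(n)$, $F=\Phi(K_n)$ and $\eta_i=\{X_l:l\leq n,\ l\neq i\}$. The sample points are almost surely distinct.

\subsection{A lower bound for the variance}

The following bound is proved in \cite[Section 3.1]{BRT} by the simplex construction. We instead test $F$ against a sum of likelihood ratios. This general principle is that of the Hammersley--Chapman--Robbins inequality \cite{ChR}, and couplings with a perturbed sample are used to bound fluctuations from below in \cite{Cha19}. We have not found the argument with empty caps in the literature.

\begin{theorem}\label{thm:var}
For all large $n$ one has $\Var F\geq c\,nr^{2d+2}=c\,n^{-\frac{d+3}{d-1}}$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:vis}(c) and \ref{lem:radius}, there is a constant $C_1$ such that
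\begin{equation}\label{eq:gain}
\EE\Phi(\Vis(x,\eta_i))\leq C_1r^{d+1}=C_1r^2/n\qquad(x\in\bd K).
\end{equation}
As $X_i$ is independent of $\eta_i$, Lemma \ref{lem:vis}(b) then gives
\begin{equation}\label{eq:missed}
\EE\Phi(K\setminus K_n)\leq C_1r^2.
\end{equation}

\emph{Emptying one cap.} Let $Q$ be a cap with $\sigma(Q)<1$, and let $A$ be the event that $Q$ contains no sample point. Take independent points $Y_1,\ldots,Y_n$ with law $\sigma(\,\cdot\mid\bd K\setminus Q)$, independent of the sample, and replace $X_i$ by $Y_i$ whenever $X_i\in Q$. The new sample has the law of the old one conditioned on $A$, and its convex hull $K_n'$ misses $Q$. Using also Lemma \ref{lem:vis}(a) and the monotonicity of $\Vis$, we find
\[
K_n\setminus K_n'\supset K_n\cap Q,\qquad K_n'\setminus K_n\subset\bigcup_{i:\,X_i\in Q}\Vis(Y_i,\eta_i).
\]
For each $i$, the three objects $X_i$, $Y_i$ and $\eta_i$ are independent. Hence \eqref{eq:gain} yields
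\begin{equation}\label{eq:hole}
\EE F-\EE[F\mid A]=\EE\Phi(K_n\setminus K_n')-\EE\Phi(K_n'\setminus K_n)\geq\EE\Phi(K_n\cap Q)-C_1r^2\sigma(Q).
\end{equation}

\emph{Choosing the caps.} For $0<t\leq t_0$, take a maximal $3bt$-separated set $w_1,\ldots,w_M$ in $\bd K$. The balls $B(w_j,bt)$ are disjoint and the balls $B(w_j,3bt)$ cover $\bd K$, so $ct^{1-d}\leq M\leq Ct^{1-d}$ by \eqref{eq:sigma}. By \eqref{eq:cap-ball} and \eqref{eq:cap-vol}, the caps $Q_j=\Kap(w_j,t)$ are disjoint and
\[
\sum_{j=1}^M\Phi(Q_j)\geq c_1t^2,
\]
with $c_1>0$ independent of $t$. Define $\lambda>0$ by $c_1\lambda^2=2C_1+1$ and take $t=\lambda r$, which is at most $t_0$ for large $n$. Then $M\leq Cn$ and $p_j:=\sigma(Q_j)\leq C/n$.

\emph{Counting the empty caps.} Let $A_j$ be the event that $Q_j$ contains no sample point. For large $n$ we have $\PP(A_j)=(1-p_j)^n\geq c$. Put
\[
N=\sum_{j=1}^M\frac{\id_{A_j}}{\PP(A_j)}.
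\]
For $j\neq k$ we have $\PP(A_j\cap A_k)=(1-p_j-p_k)^n\leq\PP(A_j)\PP(A_k)$, and so $\Var N\leq\sum_j\PP(A_j)^{-1}\leq Cn$. On the other hand, summing \eqref{eq:hole} over the disjoint caps and using \eqref{eq:missed} gives
\[
-\Cov(F,N)=\sum_{j=1}^M\big(\EE F-\EE[F\mid A_j]\big)\geq\sum_{j=1}^M\Phi(Q_j)-\EE\Phi(K\setminus K_n)-C_1r^2\geq r^2.
\]
By the Cauchy--Schwarz inequality, $\Var F\geq r^4/(Cn)=c\,nr^{2d+2}$.
\end{proof}

\subsection{Proof of the main theorem}

We apply Lemma \ref{lem:stein} to $f(x_1,\ldots,x_n)=\Phi([x_1,\ldots,x_n])$. With $\eta_i'=\{X_l':l<i\}\cup\{X_l:i<l\leq n\}$ we have
\[
\Delta_i=D_{X_i}(\eta_i)-D_{X_i'}(\eta_i),\qquad\Delta_i'=D_{X_i}(\eta_i')-D_{X_i'}(\eta_i').
\]

\begin{lemma}\label{lem:S}
Both $\Var S$ and $\Var S_*$ are at most $Cnr^{4d+4}$.
\end{lemma}

\begin{proof}
Let $G$ be $S$ or $S_*$, regarded as a function of the independent pairs $\xi_l=(X_l,X_l')$. Fix $j$. Define $G^{(j)}$ by dropping the $j$-th summand of $G$ and omitting the index $l=j$ from all the configurations $\eta_i,\eta_i'$. Then $G^{(j)}$ does not depend on $\xi_j$, and $G-G^{(j)}=\sum_iU_i$, where $U_i$ is the change in the $i$-th summand. By \eqref{eq:ES}, it suffices to show that
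\begin{equation}\label{eq:goal}
\sum_{i,k=1}^n\EE[U_iU_k]\leq Cr^{4d+4}.
\end{equation}
Let $\delta_i$ be the distance between the sets $\{X_i,X_i'\}$ and $\{X_j,X_j'\}$, so that $\delta_j=0$. Put $e_i=e^{-\beta\delta_i/r}$, where $\beta=\alpha/(16b)$ and $\alpha$ is as in Lemma \ref{lem:radius}.

Fix $i$ and $k$, allowing coincidences among $i,j,k$. Let $\zeta,\zeta'$ arise from $\eta_i,\eta_i'$ by omitting the indices $j$ and $k$, and let
\[
\bar R=\max\big\{R(x,\zeta),\,R(x,\zeta'):x\in\{X_i,X_i',X_j,X_j'\}\big\}.
\]
Every configuration occurring in $U_i$ contains $\zeta$ or $\zeta'$. Parts (c) and (d) of Lemma \ref{lem:vis} and the monotonicity of $R$ therefore give $|U_i|\leq C\bar R^{2d+2}\,\id\{\delta_i\leq4b\bar R\}$. Now
\[
\bar R^{4d+4}\leq Cr^{4d+4}e^{\alpha\bar R/(2r)}\qquad\text{and}\qquad\id\{\delta_i\leq4b\bar R\}\leq e_i^2\,e^{\alpha\bar R/(2r)}.
\]
Each of $\zeta,\zeta'$ is a sample of at least $n-3\geq n/2$ points and is independent of $(\xi_i,\xi_j,\xi_k)$. Thus Lemma \ref{lem:radius} implies
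\[
\EE[U_i^2\mid\xi_i,\xi_j,\xi_k]\leq Cr^{4d+4}e_i^2.
\]
The same holds with $i$ and $k$ interchanged, so the conditional Cauchy--Schwarz inequality yields $\EE[U_iU_k]\leq Cr^{4d+4}\,\EE[e_ie_k]$.

It remains to show that $\EE(\sum_ie_i)^2\leq C$. We have $e_j=1$. Given $\xi_j$, the other $e_i$ are independent and take values in $[0,1]$. By \eqref{eq:sigma} their conditional means are at most
\[
4\sup_{x\in\bd K}\int e^{-\beta\|x-y\|/r}\,\sigma(\dint y)=4\sup_{x\in\bd K}\int_0^\infty e^{-s}\sigma(B(x,sr/\beta))\,\dint s\leq Cr^{d-1}=\frac Cn.
\]
Hence their sum has bounded conditional mean and variance, and \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CLT}]
For large $n$, Lemma \ref{lem:stein}, Theorem \ref{thm:var} and Lemma \ref{lem:S} give
\[
\dK(F)\leq C\,\frac{\sqrt{nr^{4d+4}}}{nr^{2d+2}}=Cn^{-1/2}.\qedhere
\]
\end{proof}

\section{Proofs of other results}

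The reductions in this section are those of \cite[Section 4]{BRT}. We recall them to show that the rate is preserved.

\subsection{Projective Riemannian and Finsler geometries}

\begin{proof}[Proof of Theorem \ref{thm:projective}]
The measures $\Phi$ and $\sigma$ come from positive continuous volume densities on $K$ and $\bd K$. Their quotients by the Euclidean volume densities are positive continuous functions, so Theorem \ref{thm:CLT} applies.
\end{proof}

\subsection{Dual volumes and random polyhedral sets}

Let $T$ be a convex body in the interior of $K$. Theorem \ref{thm:CLT} remains true, with $n_0$ depending also on $T$, if each convex hull $[\eta]$ is replaced by $[\eta\cup T]$. To see this, leave the definitions of $\Vis$ and $R$ unchanged. In Lemma \ref{lem:vis}(a), choose the separating cap to miss $T$ as well. The left-hand side of Lemma \ref{lem:vis}(b) only becomes smaller. Inequality \eqref{eq:hole} holds for caps that miss $T$, as the caps $Q_j$ do for large $n$. The rest of the proof is identical.

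\begin{proof}[Proof of Theorem \ref{thm:dual}]
(a) Let $\phi(x)=\|x\|^{j-d}$ on $K\setminus T$ and $\phi=1$ on $T$. For convex bodies $A$ with $T\subset A\subset K$, polar coordinates give
\[
\tV_j(A)-\tV_j(T)=\frac jd\big(\Phi(A)-\Phi(T)\big).
\]
So $F_n$ is a non-constant affine function of $\Phi([K_\sigma(n)\cup T])$, and such functions do not change $\dK$.

(b) Place the origin in the interior of $K$ and denote polar bodies by a star. The body $K^*$ is of class $C^2_+$ \cite[Section 2.5]{Sch}. The map $\Lambda(x)=u_x/\langle x,u_x\rangle$ is a $C^1$-diffeomorphism from $\bd K$ to $\bd K^*$, its inverse being the corresponding map for $K^*$. Hence the points $\Lambda(X_i)$ have a positive continuous density on $\bd K^*$. The polar body of $L\cap\bigcap_iH^-(X_i)$ is $[\{\Lambda(X_1),\ldots,\Lambda(X_n)\}\cup L^*]$, and $W(A)=\frac2{\kappa_d}\tV_{-1}(A^*)$. The claim is thus part (a) for $K^*$, with $T=L^*$ and $j=-1$.
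\end{proof}

\end{document}
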